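\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\textbf{\Large On the exact stability threshold for soliton-like solutions to a non-local hydrodynamic-type model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote} \textbf{Abstract. }{\small Solitary waves of rarefaction in a non-local model of a structured elastic medium are considered. Their spectral stability is determined for every exponent $\nu>-1$ of the equation of state and every admissible velocity. There is a critical exponent $\nu_*\in(3/5,\,2/3)$, the unique zero of an explicit integral, such that all the waves are stable if and only if $\nu\le\nu_*$. For each $\nu>\nu_*$ a single critical velocity separates the faster, stable waves from the slower, unstable ones. This settles the case $\nu\ge1$ and corrects the published assertion that all the waves are stable when $-1<\nu<1$. Except at the critical velocity, the spectrally stable waves are also shown to be orbitally stable for as long as the perturbed solution exists.}
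\end{quote}

\begin{quote} \textbf{Keywords: }{\small Nonlocal hydrodynamic-type model; Waves of rarefaction; Moment of instability; Spectral instability; Orbital stability}
\end{quote}

\section{Introduction}

Long waves in an elastic medium with soft inclusions or microcracks are described in \cite{VMSS} by the system
\begin{equation}\label{model}
u_t+\frac{1}{\nu+2}\,\partial_x\left(\beta+\sigma\partial_x^2\right)\rho^{\nu+2}=0,\qquad \rho_t+\rho^2u_x=0,
\end{equation}
where $\beta>0$ and $\nu>-1$. For $\sigma>0$ even the constant states are unstable \cite{VMSS}, so we take $\sigma<0$. The system then has solitary waves of rarefaction on any background density $\rho_\infty>0$. Their velocities $s$ fill the range
\begin{equation}\label{range}
c_0<c<1,\qquad\mbox{where}\quad c=\frac{|s|}{\sqrt{\beta\rho_\infty^{\nu+3}}},\quad c_0^2=\frac{\nu+1}{2(\nu+2)}.
\end{equation}

In paper \cite{VMSS} the stability of these waves was examined numerically for $\nu=0$. Vladimirov and Skurativskyi \cite{VS} gave a Hamiltonian form of (\ref{model}) and showed that there is at most one unstable eigenvalue. From the behavior of the Evans function at the origin they concluded that all the waves (\ref{range}) are spectrally stable if $-1<\nu<1$. The case $\nu\ge1$ was left open. Their later paper \cite{VS24} concerns a model with a refined equation of state, and we know of no stronger result for (\ref{model}) itself.

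For Hamiltonian systems, stability is usually governed by the convexity of a scalar function $d(c)$, the moment of instability \cite{Benjamin,GSS,BS,PW,Zumbrun}. The difficulty is to find the sign of $d''$ when the waves are neither small nor explicit. For generalized KdV and Euler--Korteweg equations such results were obtained in \cite{Howing}. Here we find the sign of $d''$ for all the waves (\ref{range}) and all $\nu>-1$. There turns out to be a number $\nu_*\in(3/5,\,2/3)$ such that every wave is stable for $\nu\le\nu_*$, whereas for $\nu>\nu_*$ the stable waves are exactly those with $c\ge c_*(\nu)$, where $c_0^2<c_*^2<2/3$. Hence stable waves exist for every $\nu$. It also follows that the main theorem of \cite{VS} is true for $\nu\le\nu_*$ and false for $\nu_*<\nu<1$. The source of the discrepancy is identified in Remark \ref{compare}.

The paper is arranged as follows. In Section 2 we recall the Hamiltonian form and write $d(c)$ as an Abel integral. In Section 3 we reduce the spectral problem to the sign of $d''$, determine this sign, and obtain the main result, Theorem \ref{main}. Section 4 deals with orbital stability, and Section 5 with the questions that remain. Two computations are placed in Appendices A and B. No step relies on a computer.

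\section{Hamiltonian form and the family of soliton-like solutions}

The following constants are used throughout:
\[
n=\nu+2,\qquad a=\frac1n,\qquad k=c_0^2=\frac{1-a}{2},\qquad m=\frac{k}{1-k}=\frac{\nu+1}{\nu+3}\in(0,1).
\]
As in \cite{VS}, put $\eta=1/\rho$ and $u=(\gamma-\kappa\partial_x^2)w$, with $\gamma=\beta/n$, $\kappa=-\sigma/n$. Let $\eta_\infty=1/\rho_\infty$ and $s_\infty=(\beta\rho_\infty^{\nu+3})^{1/2}$. We measure $x,\,t,\,\eta,\,w$ in the units $\sqrt{\kappa/\gamma}$, $\sqrt{\kappa/\gamma}/s_\infty$, $\eta_\infty$, $s_\infty\eta_\infty/\gamma$. Then (\ref{model}) becomes
\begin{equation}\label{sys}
w_t=\partial_x\Phi'(\eta),\qquad \eta_t=(1-\partial_x^2)w_x,\qquad \Phi'(\eta)=\frac{1-\eta^{-n}}{n},\quad\Phi(1)=0.
\end{equation}
The symmetry $(x,w)\to(-x,-w)$ allows us to assume $s>0$, and the scaled velocity is the number $c$ from (\ref{range}). In the frame $z=x-ct$ the system for $U=(w,\eta)$ reads $U_t=J\,\delta(H+cQ)$, where
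\[
J=\partial_z\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H=\int_\R\left[\frac{w^2+w_z^2}{2}+\Phi(\eta)\right]dz,\qquad Q=\int_\R w(\eta-1)\,dz .
\]

A solitary wave $U_c=(w_c,\eta_c)$ tends to $(0,1)$ at infinity and satisfies
\begin{equation}\label{TW}
w_c-w_c''+c(\eta_c-1)=0,\qquad \Phi'(\eta_c)+cw_c=0 .
\end{equation}
For the function $y_c=1-\eta_c^{-n}=-nc\,w_c$ this gives
\begin{equation}\label{profile}
y_c''=y_c-c^2f(y_c),\qquad (y_c')^2=y_c^2-2c^2F(y_c),
\end{equation}
where
\[
f(y)=n\left[(1-y)^{-a}-1\right]=\int_0^y(1-t)^{-1-a}dt,\qquad F(y)=\int_0^yf(t)\,dt .
\]
Define $v(y)>0$ by
\begin{equation}\label{vdef}
\frac1{v(y)^{2}}=\frac{2F(y)}{y^2}=2\int_0^1(1-t)(1-ty)^{-1-a}\,dt .
\end{equation}
This function is analytic for $y<1$, has a negative derivative, and satisfies $v(0)=1$, $v(1)=c_0$. So for $c_0<c<1$ equation (\ref{profile}) has a unique even homoclinic solution. It is positive, and its amplitude is the root of $v(y)=c$. It decays exponentially with all its derivatives, and $y_c'$ vanishes only at $z=0$. Thus $v(y)$ is the velocity of the wave of amplitude $y$. As $c\to c_0$, the minimal density in the wave tends to zero.

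The linearization of (\ref{profile}) is the operator
\[
S=-\partial_z^2+1-c^2\eta_c^{n+1},\qquad Sy_c'=0,
\]
with essential spectrum $[1-c^2,\infty)$. By Sturm's theorem, $S$ has exactly one negative eigenvalue, and its kernel is spanned by the odd function $y_c'$. In particular $S$ is invertible on even functions. The implicit function theorem then shows that $c\mapsto y_c$ is smooth with values in every $H^j(\R)$.

The moment of instability is $d(c)=(H+cQ)(U_c)$, and $d'(c)=Q(U_c)$ by (\ref{TW}). To compute it, we associate with the amplitude $y\in[0,1)$ the quantities
\[
q=1-y,\qquad v=v(y),\qquad B=(1-k)\frac{y}{v}=(1-k)\sqrt{2F(y)} .
\]
Any one of $y,q,v,B$ is an analytic parameter on the family of waves, up to and including $y=0$. Regarding $B$ as a function of $v\in(c_0,1]$, we put
\[
\Psi(v)=\tfrac12B(v)^2,\qquad K(v)=\Psi''(v).
\]

\begin{lem}\label{abel}
For $c_0<c<1$,
\begin{equation}\label{d2}
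d(c)=\frac{8}{(n+1)^2}\int_c^1\frac{\Psi(v)\,dv}{\sqrt{v^2-c^2}},\qquad
d''(c)=\frac{8}{(n+1)^2c^2}\int_c^1\frac{v^2K(v)\,dv}{\sqrt{v^2-c^2}} .
\end{equation}
\end{lem}

{\bf Proof.}
If $y=1-\eta^{-n}$, then $\Phi(\eta)-(\eta-1)\Phi'(\eta)=-F(y)/n^2$, as one sees by differentiation. Hence (\ref{TW}) and (\ref{profile}) give
\[
n^2c^2d(c)=\int_\R(y_c')^2dz=2\int_0^{\max y_c}y\sqrt{1-\frac{c^2}{v(y)^2}}\;dy
=c^2\int_c^1\frac{y^2\,dv}{v^2\sqrt{v^2-c^2}},
\]
the last step being an integration by parts. Since $y/v=2nB/(n+1)$, this is the first formula. Its integral equals $\int_0^{\operatorname{arcosh}(1/c)}\Psi(c\cosh\theta)\,d\theta$. As $\Psi(1)=\Psi'(1)=0$, two differentiations in $c$ produce no boundary terms and yield the second formula.
\eop

The passage to an Abel integral is the classical device used for the period of a nonlinear oscillator \cite[\S12]{LL}.

\section{Spectral stability and instability of the soliton-like solutions}

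\subsection{The number of unstable modes}

Perturbations $V=(M,N)$ of $U_c$ are taken in the energy space $X=H^1(\R)\times L^2(\R)$. The linearized equation is $V_t=\mathbb{L}V$, where
\[
\mathbb{L}=J\cL,\qquad \cL=\begin{pmatrix}1-\partial_z^2&c\\ c&\eta_c^{-n-1}\end{pmatrix}:X\to X^*,\qquad D(\mathbb{L})=H^3\times H^2 .
\]
Up to scaling, this is the operator studied in \cite{VS}.

\begin{dfn}
We call $U_c$ spectrally stable if $\mathbb{L}$ has no spectrum in $\mathbb{C}^+=\{\operatorname{Re}\lambda>0\}$, and spectrally unstable otherwise.
\end{dfn}

We use the exponential trichotomy and the index formula of Lin and Zeng, which do not require $J$ to have a bounded inverse.

\begin{thm}[\cite{LZ}]\label{LZthm}
Let $X$ be a real Hilbert space, let $J:X^*\supset D(J)\to X$ satisfy $J^*=-J$, and let $L:X\to X^*$ be bounded and symmetric. Suppose that $X=X_-\oplus\ker L\oplus X_+$, where $X_-$ and $\ker L$ are finite-dimensional, and the form $\langle L\cdot,\cdot\rangle$ is negative definite on $X_-$ and coercive on the closed subspace $X_+$. Then the spectrum of $JL$ off the imaginary axis consists of finitely many eigenvalues, and
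\begin{equation}\label{index}
k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=\dim X_- .
\end{equation}
Here $k_r$ and $k_c$ are the total algebraic multiplicities of the eigenvalues on the positive semiaxis and in the open first quadrant. The number $k_i^{\le0}$ counts the nonpositive dimensions of the form on the generalized eigenspaces of the eigenvalues $i\mu$, $\mu>0$. The number $k_0^{\le0}$ counts them on the generalized kernel of $JL$ modulo $\ker L$.
\end{thm}

\begin{lem}\label{criterion}
If $d''(c)\ge0$, then $U_c$ is spectrally stable. If $d''(c)<0$, then the spectrum of $\mathbb{L}$ in $\mathbb{C}^+$ is one simple real eigenvalue, whose eigenfunction lies in $H^j\times H^j$ for every $j$.
\end{lem}

{\bf Proof.}
The Fourier transform shows that $J$, with the domain $H^1\times H^2\subset X^*$, is injective and satisfies $J^*=-J$. Completing the square, we get
\begin{equation}\label{square}
\langle\cL V,V\rangle=\langle SM,M\rangle+\int_\R\eta_c^{-n-1}\left(N+c\,\eta_c^{n+1}M\right)^2dz .
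\end{equation}
The map $(M,N)\mapsto(M,N+c\eta_c^{n+1}M)$ is an automorphism of $X$. By the properties of $S$, Theorem \ref{LZthm} applies with $\dim X_-=1$ and $\ker\mathbb{L}=\ker\cL=\R U_c'$.

Let $\chi=\partial_cU_c\in D(\mathbb{L})$ and $G=\delta Q(U_c)=(\eta_c-1,\,w_c)$. Differentiation of (\ref{TW}) in $c$ gives
\begin{equation}\label{chain}
\cL\chi=-G,\qquad \mathbb{L}\chi=-U_c',\qquad \langle\cL\chi,\chi\rangle=-d''(c).
\end{equation}
If $d''\ge0$, then $k_0^{\le0}\ge1$, and (\ref{index}) forces $k_r=k_c=0$.

Let $d''<0$. The Jordan chain (\ref{chain}) cannot be continued, because $\mathbb{L}V=\chi+\alpha U_c'$ would imply
\[
-d''=\langle\cL\chi,J\cL V\rangle=-\langle\cL V,J\cL\chi\rangle=\langle\cL V,U_c'\rangle=0 .
\]
So the generalized kernel is spanned by $U_c'$ and $\chi$, and $k_0^{\le0}=0$. Now (\ref{index}) gives $k_r=1$, $k_c=0$. The eigenfunction satisfies $\lambda M=(cM+\eta_c^{-n-1}N)'$ and $\lambda N=(M-M''+cN)'$. Using these equations in turn, we obtain its regularity.
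\eop

\subsection{The sign of $d''(c)$}

\subsubsection{Monotonicity of the function $K$}

A dot will denote the derivative $B\,d/dB$ along the family of waves. For $0<y<1$ put
\[
p=-\frac{dB}{dv},\qquad r=-\frac{\dot p}{p},\qquad \xi=\frac{vp}{B}-1,\qquad \Delta=v^2+vB-1 .
\]
Then $K=p^2(1-r)$. Since $y$ is proportional to $vB$, we have $\xi=-d\ln y/d\ln v>0$, and (\ref{vdef}) gives $1/\xi=yf/(2F)-1$. Differentiation verifies the identity
\begin{equation}\label{fF}
qf=y-2kF .
\end{equation}
Multiplying it by $y/(2F)$, we get $q/\xi+q=v^2-ky$. Because $vB=(1-k)y$ and $p=B(1+\xi)/v$, it follows that
\begin{equation}\label{ode}
\Delta=\frac q\xi>0,\qquad \Delta\,p=B(v-mB).
\end{equation}
Expansion of (\ref{vdef}) at $y=0$ gives $v=1-\frac B3-\frac{\nu B^2}{18(\nu+3)}+O(B^3)$, so that
\begin{equation}\label{start}
p=3-\frac{\nu B}{\nu+3}+O(B^2),\qquad r=\frac{\nu B}{3(\nu+3)}+O(B^2),\qquad K(1)=9 .
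\end{equation}

The main idea is to eliminate $m$ from (\ref{ode}) by differentiation, so that the exponent $\nu$ enters only through (\ref{start}). This is done in Appendix A. The first result is
\begin{equation}\label{rel}
(2+r)\,\Delta\,p^2=(p-1)\,\xi B^2 .
\end{equation}
Further, wherever $p>1$, the functions
\begin{equation}\label{zt}
\zeta=\frac{3-p}{p-1},\qquad \tau=1+\frac{2+r}{\xi}=1+\frac{(p-1)B^2}{\Delta\,p^2}>1
\end{equation}
satisfy
\begin{equation}\label{aux}
\dot p=-rp,\qquad \dot\tau=\frac{2\tau(\tau-1)}{p-1},\qquad \dot r=(2+r)(\zeta\tau-r).
\end{equation}

\begin{lem}\label{mono}
If $-1<\nu\le0$, then $K\ge9$ on $(c_0,1]$. If $\nu>0$, then $K'(v)>0$ on $(c_0,1)$, and $K(v)>0$ whenever $v^2\ge2/3$.
\end{lem}

{\bf Proof.}
For $\nu=0$ we have $F=2(1-\sqrt q)^2$, whence $B=3(1-v)$ and $K\equiv9$.

Let $\nu<0$. By (\ref{start}), $r<0$ for small $B$. At a first zero of $r$ we would have $p>3$, and hence $\dot r=2\zeta\tau<0$, which is impossible. So $r<0$ and $p>3$ everywhere, and $K\ge9$.

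Let $\nu>0$. Now $r>0$ for small $B$. Up to and including a first zero of $r$ we would have $p<3$, and also $p>1$ by (\ref{rel}). At that zero $\dot r=2\zeta\tau>0$, which is again impossible. So $r>0$ and $1<p<3$ everywhere. From (\ref{aux}),
\[
\dot K=-p^2\left[2r(1-r)+\dot r\right]=-3p^2r^2(\Gamma-1),\qquad \Gamma=\frac{(2+r)\zeta\tau}{3r^2}.
\]
By (\ref{start}), $\Gamma\to+\infty$ as $B\to0$. We have $\dot\tau>0$ and
\[
\frac{\dot\zeta}{\zeta}=\frac{2rp}{(3-p)(p-1)}>3r,
\]
because $3p^2-10p+9>0$ for all $p$. At a point where $\Gamma=1$, the last equation of (\ref{aux}) gives $\dot r=2r(r-1)$. Therefore at such a point
\[
\frac{\dot\Gamma}{\Gamma}=\frac{\dot\zeta}{\zeta}+\frac{\dot\tau}{\tau}-\frac{(4+r)\,\dot r}{r(2+r)}
>3r-\frac{2(r-1)(4+r)}{2+r}=\frac{r^2+8}{2+r}>0 .
\]
So $\Gamma$ cannot descend to the value $1$. Thus $\Gamma>1$ and $\dot K<0$. Since $v$ decreases with $B$, we get $K'(v)>0$.

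It remains to show that $K(v)=0$, that is $r=1$, implies $v^2<2/3$. At such a point (\ref{rel}) and (\ref{ode}) give
\[
\frac{(p-1)\xi}{3}=\frac{\Delta\,p^2}{B^2}=1+\xi-mp>1+\xi-p,\qquad\mbox{so}\qquad p-1>\frac{3\xi}{3+\xi}.
\]
If $\xi\ge3$, then $p>5/2$, $\zeta<1/3$ and $\tau\le2$, which contradicts $\zeta\tau=\Gamma>1$. Hence $\xi<3$, and
\[
\frac1{v^2}-1=\frac{vB-\Delta}{v^2}=\frac{1+\xi+(p-1)(1+2\xi/3)}{(1+\xi)^2}
>\frac{3+7\xi+3\xi^2}{(3+\xi)(1+\xi)^2}>\frac{3}{3+\xi}>\frac12 .
\]
This is the required inequality.
\eop

\subsubsection{Uniqueness of the critical velocity}

Introduce the functions
\[
j(x)=\int_1^x\frac{t^2\,dt}{\sqrt{t^2-1}},\qquad \bar K(c)=\frac{(n+1)^2}{8}\,\frac{d''(c)}{j(1/c)} .
\]
By (\ref{d2}), $\bar K(c)$ is the mean of $K$ over $(c,1)$ with respect to the measure $dj(v/c)$.

\begin{lem}\label{mean}
For $\nu>0$ the function $\bar K$ is strictly increasing on $(c_0,1)$, and
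\[
\lim_{c\to c_0}\bar K(c)=\frac{I(\nu)}{k\,j(1/c_0)},\qquad I(\nu)=\int_{c_0}^1\frac{v^2K(v)\,dv}{\sqrt{v^2-k}}\in[-\infty,\infty).
\]
\end{lem}

{\bf Proof.}
Integration by parts gives
\begin{equation}\label{Kbar}
\bar K(c)=9-\int_c^1K'(v)\,\frac{j(v/c)}{j(1/c)}\,dv .
\end{equation}
Let $e(x)=xj'(x)/j(x)$ and $x=\cosh\theta$. Then $2j=\theta+\sinh\theta\cosh\theta$, and
\[
\frac{2}{e}=\tanh^2\theta+\frac{\theta\sinh\theta}{\cosh^3\theta},\qquad
\frac{d}{d\theta}\,\frac2e=\frac{3\sinh\theta\cosh\theta+\theta-2\theta\sinh^2\theta}{\cosh^4\theta}.
\]
The derivative is positive for $0<\theta\le3/2$. As $\cosh(3/2)>2$, the function $e$ decreases on $(1,2]$. For $\nu>0$ we have $c>c_0>1/2$. So for $c<v<1$
\[
\partial_c\ln\frac{j(v/c)}{j(1/c)}=\frac{e(1/c)-e(v/c)}{c}<0 .
\]
When $c$ grows, the positive integrand in (\ref{Kbar}) decreases and the interval shrinks. This proves the first assertion. By monotone convergence, the limit of $\bar K$ is the right-hand side of (\ref{Kbar}) at $c=c_0$. Finally, Tonelli's theorem gives $\int_{c_0}^1K'(v)j(v/c_0)\,dv=\int_{c_0}^1(9-K(v))\,dj(v/c_0)$.
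\eop

\subsubsection{The limiting wave and the critical exponent}

We now need the sign of $I(\nu)$. By (\ref{vdef}) and (\ref{fF}),
\begin{equation}\label{Edef}
E:=\frac{v}{\sqrt{v^2-k}}=\frac{y}{\sqrt{q(f-y)}}=\frac{1-q}{\sqrt{q^2-(\nu+3)\,q+(\nu+2)\,q^{\frac{\nu+1}{\nu+2}}}}>1 .
\end{equation}
As $q\to0$ we have $E\asymp q^{-k}$, where $\asymp$ means that the ratio stays between two positive constants. Note that $3k<1$ exactly when $\nu<1$. So for $\nu<1$ we may define
\begin{equation}\label{Lambda}
\Lambda(\nu)=\int_0^1(1-q)\,\phi(E)\,dq,\qquad \phi(E)=5E+\frac2E-E^3 .
\end{equation}

\begin{lem}\label{limit}
If $0<\nu<1$, then $I(\nu)=k^{-1}(1-k)^2\Lambda(\nu)$. If $\nu\ge1$, then $I(\nu)=-\infty$.
\end{lem}

{\bf Proof.}
Let $q\to0$. Then $f\asymp q^{-a}$, and hence
\[
\xi\asymp q^{a},\qquad \frac{dv}{dq}=\frac{v}{\xi y}\asymp q^{-a},\qquad p=\frac{B(1+\xi)}{v}\to\frac{1-k}{k}>1 .
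\]
By (\ref{ode}) and (\ref{rel}), $2+r\asymp\xi^2/q\asymp q^{2a-1}$. Since $a<1/2$, also $-K\asymp q^{2a-1}$. Thus in $I=\int EvK\,dv$ we have
\[
-EvK\,\frac{dv}{dq}\asymp q^{a-1-k}=q^{-3k},
\]
and $I=-\infty$ for $\nu\ge1$.

Let $\nu<1$, and put $\Theta=k(1-k)^{-2}(v\Psi'-\Psi)$, so that $k(1-k)^{-2}I=\int E\,d\Theta$. From $v\Psi'=-B^2(1+\xi)$, $k/v^2=1-E^{-2}$ and $dE/E=(1-E^2)\,dv/v$ we get
\[
\Theta=-y^2\left(1-E^{-2}\right)\left(\xi+\tfrac32\right),\qquad \xi\,dE=E(E^2-1)\frac{dy}{y}.
\]
Consequently
\begin{align*}
E\,d\Theta&=d(E\Theta)+\frac{(E^2-1)^2}{E}\,y\,dy+\frac32y^2\,d\left(E+\frac1E\right)\\
&=d\left[\frac{3y^2}{E}-y^2\xi\left(E-\frac1E\right)\right]-y\,\phi(E)\,dy .
\end{align*}
We integrate from $v=c_0$, where $y=1$, to $v=1$, where $y=0$. The bracket vanishes at $y=0$, since $\xi=O(1/y)$. As $q\to0$ it is $O(q^k+q^{a-k})$, and this tends to zero because $a>k$ for $\nu<1$. What remains is $\Lambda(\nu)$.
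\eop

\begin{lem}\label{nustar}
The function $\Lambda$ is continuous and strictly decreasing on $(-1,1)$. It has a unique zero $\nu_*$, and $3/5<\nu_*<2/3$.
\end{lem}

{\bf Proof.}
For fixed $y$, the integral $f=\int_0^y(1-t)^{-1-a}dt$ strictly decreases with $\nu$. By (\ref{Edef}), $E$ strictly increases with $\nu$. Moreover,
\[
\phi'(E)=-\frac{(E^2-1)(3E^2-2)}{E^2}<0\qquad\mbox{for }E>1 .
\]
So the integrand in (\ref{Lambda}) strictly decreases with $\nu$, and continuity follows by dominated convergence. The inequalities $\Lambda(3/5)>0>\Lambda(2/3)$ are proved in Appendix B.
\eop

\subsection{Classification of the soliton-like solutions}

\begin{thm}\label{main}
Let $\nu_*\in(3/5,\,2/3)$ be the unique zero of the integral (\ref{Lambda}).
\begin{itemize}
\item If $-1<\nu\le\nu_*$, then $d''>0$ on $(c_0,1)$, and all the waves $U_c$ are spectrally stable.
\item If $\nu>\nu_*$, then $d''$ has exactly one zero $c_*=c_*(\nu)$ in $(c_0,1)$. It satisfies $c_*^2<2/3$, and $d''(c)$ has the sign of $c-c_*$. The wave $U_c$ is spectrally stable for $c_*\le c<1$. It is spectrally unstable for $c_0<c<c_*$, with exactly one eigenvalue in $\mathbb{C}^+$, which is real and simple.
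\end{itemize}
\end{thm}

{\bf Proof.}
By Lemma \ref{criterion}, it suffices to prove the assertions about $d''$. Lemmas \ref{abel} and \ref{mono} give $d''>0$ if $\nu\le0$, and also if $\nu>0$ and $c^2\ge2/3$. For $\nu>0$, the sign of $d''$ is that of the continuous, strictly increasing function $\bar K$. By Lemmas \ref{mean}--\ref{nustar}, the limit of $\bar K$ at $c_0$ is nonnegative for $\nu\le\nu_*$, and is negative or $-\infty$ for $\nu>\nu_*$. In the first case $\bar K>0$ on $(c_0,1)$. In the second case $\bar K$ has exactly one zero.
\eop

In the scaled variables, the perturbations of $u$ and $\rho$ are $(1-\partial_z^2)M$ and $-N/\eta_c^2$ (cf.\ \cite{VS}). This is an isomorphism of $X$ onto $H^{-1}\times L^2$ which conjugates $\mathbb{L}$ with the linearization of (\ref{model}). With the spectrum taken in that space, we obtain the following statement.

\begin{crl}
A wave of rarefaction (\ref{range}) of the system (\ref{model}) is spectrally unstable if and only if $\nu>\nu_*$ and $s^2<c_*(\nu)^2\beta\rho_\infty^{\nu+3}$. In particular, the waves with $s^2\ge\frac23\beta\rho_\infty^{\nu+3}$ are spectrally stable for every $\nu>-1$.
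\end{crl}

\begin{rmk}\label{compare}
{\rm For $\nu_*<\nu<1$, for instance for $\nu=2/3$, Theorem \ref{main} contradicts the main theorem of \cite{VS}. The choice of function space plays no role here, since the unstable eigenfunction belongs to every Sobolev space. In \cite{VS} the momentum is differentiated in $s$ while $s^{2/(\nu+3)}\eta_\infty$ is held fixed. This keeps $c$ fixed and changes the background state, so one and the same wave is being rescaled. The factor $\nu-1$ found there comes from the scaling law $Q\propto s^{(\nu-1)/(\nu+3)}$. The derivative of the profile along that family does not vanish at infinity, and so it is not a generalized eigenvector of $\mathbb{L}$. The Jordan chain (\ref{chain}) requires the derivative at fixed $\eta_\infty$. The bound of one unstable mode obtained in \cite{VS} is not affected.}
\end{rmk}

\section{Orbital stability of the soliton-like solutions}

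The theorem of \cite{GSS} does not apply directly, because $H$ is not defined on any $X$-neighborhood of $U_c$: the $L^2$ norm does not keep $\eta$ positive. We combine the argument of \cite{GSS} with the relative energy \cite{Dafermos}
\[
\Phi(\eta\,|\,\bar\eta)=\Phi(\eta)-\Phi(\bar\eta)-\Phi'(\bar\eta)(\eta-\bar\eta)\ge0
\]
and with the splitting into small and large deviations used in \cite{FN}. The squared distance to the orbit of $U_c$ is measured by
\[
D(U)=\inf_{b\in\R}D(U,b),\qquad D(U,b)=\|w-w_c(\cdot-b)\|_{H^1}^2+\int_\R\Phi\big(\eta\,|\,\eta_c(\cdot-b)\big)\,dz .
\]
When $\eta$ stays in a compact subset of $(0,\infty)$, this is equivalent to the squared distance in $X$. By a solution on $[0,T)$, $T\le\infty$, we mean a solution of (\ref{sys}) with $\eta>0$ and
\[
(w,\eta-1)\in C([0,T);H^3\times H^2)\cap C^1([0,T);X).
\]
Such solutions conserve $H$ and $Q$.

\begin{lem}\label{coercive}
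Let $d''(c)>0$ and $\ell(V)=2(M,w_c')_{H^1}+\int_\R\Phi''(\eta_c)\eta_c'N\,dz$. Then the form
\[
\mathcal{B}(V)=\langle\cL V,V\rangle+\frac{2}{d''(c)}\langle G,V\rangle^2+\ell(V)^2
\]
is coercive on $X$.
\end{lem}

{\bf Proof.}
Write $V=\alpha\chi+V^\perp$ with $\alpha=\langle G,V\rangle/d''$. By (\ref{chain}), $\langle\cL\chi,V^\perp\rangle=-\langle G,V^\perp\rangle=0$ and
\[
\mathcal{B}(V)=\alpha^2d''+\langle\cL V^\perp,V^\perp\rangle+\ell(V)^2 .
\]
The form of $\cL$ is negative on $\chi$ and has only one negative direction. It is therefore nonnegative on the hyperplane $\langle G,\cdot\rangle=0$, and $\mathcal{B}\ge0$.

If $\mathcal{B}(V)=0$, then $\alpha=0$, and by the Cauchy--Schwarz inequality $\cL V$ annihilates this hyperplane. It also annihilates $\chi$, so $V\in\R U_c'$. Since $\ell(V)=0$ and $\ell(U_c')>0$, we get $V=0$. By (\ref{square}), $\mathcal{B}$ differs from the coercive form
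\[
\int_\R\left[(M')^2+(1-c^2)M^2+\eta_c^{-n-1}(N+c\eta_c^{n+1}M)^2\right]dz
\]
by a compact form. A positive definite form with this property is coercive.
\eop

\begin{thm}\label{orbital}
Let $c_0<c<1$, and let either $\nu\le\nu_*$, or $\nu>\nu_*$ and $c>c_*(\nu)$. There exist $\delta,C>0$, depending only on $\nu$ and $c$, such that every solution on $[0,T)$ with $D(U(0))\le\delta$ satisfies
\[
D(U(t))\le C\,D(U(0)),\qquad 0\le t<T .
\]
\end{thm}

{\bf Proof.}
By Theorem \ref{main}, $d''(c)>0$. The functional
\[
\mathcal{V}(U)=(H+cQ)(U)-d(c)+\frac{\left(Q(U)-Q(U_c)\right)^2}{d''(c)}
\]
is conserved and translation invariant. We claim that $\mathcal{V}(U)\asymp D(U)$ whenever $D=D(U)$ is below a threshold, with the threshold and the constants depending only on $\nu$ and $c$.

We have $\liminf_{|b|\to\infty}D(U,b)\ge\|w_c\|_{H^1}^2$. So for small $D$ the infimum is attained, and we may assume that it is attained at $b=0$. For $V=(M,N)=U-U_c$, the condition $\partial_bD(U,0)=0$ reads $\ell(V)=0$. From (\ref{TW}) we obtain the exact identities
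\begin{gather*}
(H+cQ)(U)-d(c)=\frac12\|M\|_{H^1}^2+\int_\R\left[cMN+\Phi(\eta\,|\,\eta_c)\right]dz,\\
Q(U)-Q(U_c)=\langle G,V\rangle+\int_\R MN\,dz .
\end{gather*}
Take $0<\varepsilon<1/2$ and put
\[
N_1=N\,\mathbf{1}_{\{|N|\le\varepsilon\}},\quad N_2=N-N_1,\quad V_1=(M,N_1),\quad D_2=\int_{|N|>\varepsilon}\Phi(\eta\,|\,\eta_c)\,dz .
\]
The constants below do not depend on $\varepsilon$ or $U$. Recall that $\eta_c\ge1$ is bounded. Where $|N|\le\varepsilon$, we have $\Phi(\eta\,|\,\eta_c)\asymp N^2$ and $\Phi(\eta\,|\,\eta_c)=\frac12\Phi''(\eta_c)N^2+O(\varepsilon N^2)$. Where $|N|>\varepsilon$, convexity gives $\Phi(\eta\,|\,\eta_c)\ge C^{-1}\varepsilon|N|$. Hence
\[
D\asymp\|V_1\|_X^2+D_2,\qquad \|N_2\|_{L^1}=O(D/\varepsilon),\qquad \|M\|_{L^\infty}=O(D^{1/2}).
\]
For $D\le1$ it follows that $\int MN_2\,dz=O(D^{3/2}/\varepsilon)$, that $\ell(V_1)=O(D/\varepsilon)$, and that $Q(U)-Q(U_c)=\langle G,V_1\rangle+O(D/\varepsilon)$. Therefore
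\[
\mathcal{V}(U)=\tfrac12\mathcal{B}(V_1)+D_2+O\left(\varepsilon D+\varepsilon^{-2}D^{3/2}\right).
\]
Choosing first $\varepsilon$ and then the threshold small, we obtain the claim from Lemma \ref{coercive}.

The function $D(U(t),b)$ is continuous in $t$ uniformly in $b$, so $D(U(t))$ is continuous. While it stays below the threshold, conservation of $\mathcal{V}$ gives $D(U(t))\le C\,D(U(0))$. For small $\delta$ the threshold is thus never reached.
\eop

\section{Discussion}

Theorem \ref{main} decides the spectral stability of every solitary wave of rarefaction of the system (\ref{model}). Instability occurs only for $\nu>\nu_*$, and then it affects precisely the waves deeper than a critical one. The exponent $\nu=0$ studied numerically in \cite{VMSS} lies in the stable range. There $K\equiv9$, and (\ref{d2}) gives
\[
d''(c)=4\left(\operatorname{arcosh}\frac1c+\frac{\sqrt{1-c^2}}{c^2}\right)>0 .
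\]
The value $\nu=1$ retains a meaning: it is the smallest exponent for which $d''(c)\to-\infty$ as $c\to c_0$.

Theorem \ref{orbital} holds on the interval of existence of a solution, with constants independent of that interval and of the higher norms. We have not studied the Cauchy problem for the quasilinear system (\ref{sys}), and global existence is not claimed. The nonlinear evolution of the waves with $c\le c_*$ also remains open.

\section*{Appendix A}

Here we derive (\ref{rel}) and (\ref{aux}). The definitions give $\dot B=B$, $\dot v=-B/p$, $\dot p=-rp$ and $v=B(1+\xi)/p$. Hence
\begin{equation}\label{dots}
\dot\Delta=vB-\frac{(2v+B)B}{p}=\frac{B^2}{p^2}\left[(p-2)\xi-2\right],\qquad \dot\xi=-(2+r)-(1+r)\xi .
\end{equation}
By (\ref{ode}), the expression $v/B-\Delta\,p/B^2$ equals the constant $m$. Differentiating it, we get
\[
0=-\frac{2+\xi}{p}-\frac{(p-2)\xi-2}{p}+(2+r)\frac{\Delta\,p}{B^2},
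\]
which is (\ref{rel}).

Now let $p>1$. In terms of the function $\tau$ from (\ref{zt}), formulas (\ref{dots}) become
\[
\frac{\dot\Delta}{\Delta}=\frac{(p-2)(2+r)-2(\tau-1)}{p-1},\qquad \frac{\dot\xi}{\xi}=-\tau-r .
\]
The logarithmic derivative of $\tau-1=(p-1)B^2/(\Delta\,p^2)$ is
\[
\frac{\dot\tau}{\tau-1}=-\frac{rp}{p-1}+2+2r-\frac{\dot\Delta}{\Delta}=\frac{2\tau}{p-1}.
\]
That of $2+r=(\tau-1)\xi$ is
\[
\frac{\dot r}{2+r}=\frac{2\tau}{p-1}-\tau-r=\zeta\tau-r .
\]
This proves (\ref{aux}).

\section*{Appendix B}

Here we prove that $\Lambda(3/5)>0>\Lambda(2/3)$. Put $\varrho=q^a$, so that $y=1-\varrho^n$. Formula (\ref{Edef}) becomes
\[
E=\sqrt a\,q^{-k}\frac{y}{\sqrt{P}},\qquad P=1-(1+a)\varrho+a\varrho^{n+1}.
\]
We compare $E$ with $E_\alpha=\sqrt a\,q^{-k}(1+\alpha\varrho)$, where $\alpha>0$. The difference $E-E_\alpha$ has the sign of $R(\varrho)=y^2(1+\alpha\varrho)^{-2}-P$. We have $R(0)=R(1)=0$ and $R'=y(1+\alpha\varrho)^{-3}g$, where
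\begin{gather*}
g=(1+a)(1+\alpha\varrho)^3-2\alpha-2n\varrho^{n-1}-2(n-1)\alpha\varrho^n,\\
g'=(1+\alpha\varrho)\,h,\qquad h=3\alpha(1+a)(1+\alpha\varrho)-2n(n-1)\varrho^{n-2}.
\end{gather*}
For $2<n<3$ the function $h$ is convex and $h(0)>0$. So if $h(1)<0$, then $g$ first increases and then decreases on $[0,1]$.

With $\mu(t)=\int_0^1(1-q)q^{t-1}dq=\frac{1}{t(t+1)}$, we also have
\[
\frac1{\sqrt a}\int_0^1(1-q)\,\phi(E_\alpha)\,dq=T_1+T_2-T_3,
\]
where
\begin{gather*}
T_1=5\left[\mu(1-k)+\alpha\,\mu(1-k+a)\right],\qquad T_2=\frac2a\int_0^1\frac{(1-q)\,q^k}{1+\alpha q^a}\,dq,\\
T_3=a\sum_{i=0}^3\binom3i\alpha^i\mu(1-3k+ia).
\end{gather*}

{\it The case $\nu=3/5$.} Here $a=5/13$, $k=4/13$, and we take $\alpha=1$. Then
\[
h(1)=\frac{108}{13}-\frac{208}{25}<0,\qquad g(0)=-\frac8{13}<0,\qquad g(1)=\frac{44}{65}>0 .
\]
So $g$ changes sign once, from minus to plus. Hence $R\le0$ and $1<E\le E_1$, which gives $\phi(E)\ge\phi(E_1)$. Using $1+q^a\le2$ in $T_2$, we find
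\begin{gather*}
T_1=845\left(\frac1{198}+\frac1{378}\right)>6.50,\qquad T_2\ge\frac{2197}{2550}>0.86,\\
T_3=65\left(\frac1{14}+\frac1{38}+\frac1{88}+\frac1{464}\right)<7.24 .
\end{gather*}
Thus $\Lambda(3/5)>0.12\sqrt a>0$.

{\it The case $\nu=2/3$.} Here $a=3/8$, $k=5/16$, and we take $\alpha=2/3$. Then
\[
h(1)=\frac{55}{12}-\frac{80}{9}<0,\qquad g(0)=\frac1{24}>0,\qquad g(1)=\frac53\left(\frac{275}{72}-\frac{16}{3}\right)<0 .
\]
So $g$ changes sign once, from plus to minus. Hence $R\ge0$ and $E\ge E_{2/3}$. The function $E_{2/3}=\sqrt{3/8}\,(\varrho^{-5/6}+\frac23\varrho^{1/6})$ decreases on $(0,1]$ to the value $\sqrt{25/24}>1$. Therefore $\phi(E)\le\phi(E_{2/3})$. Using $(1+\frac23\varrho)^{-1}\le1-\frac25\varrho$ in $T_2$, we find
\begin{gather*}
T_1=1280\left(\frac1{297}+\frac2{1683}\right)<5.84,\qquad T_2\le\frac{4096}{3}\left(\frac1{777}-\frac{2}{5805}\right)<1.29,\\
T_3=96\left(\frac1{17}+\frac2{161}+\frac4{1131}+\frac8{17955}\right)>7.22 .
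\end{gather*}
Thus $\Lambda(2/3)<-0.09\sqrt a<0$.

\end{document}
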